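\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\title{High-order correlators and the optimal fluctuation
in Burgers equation driven by thermal noise.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
For the Burgers equation in thermal equilibrium we find the
large-distance asymptotics of the correlator of one final velocity with
any number of initial ones. Up to a factor $1+o(1)$, it equals the pair
correlator times a product of values of a trapezoidal velocity profile.
The result is uniform in the viscosity and covers the inviscid limit.
The noise takes part in the optimal fluctuation even in this limit, so
the common exponent is $8\beta x^3/27T^2$ rather than the predicted
$\beta x^3/3T^2$. At fixed viscosity we also treat the correlator with
two points at each time and prove that it is exponentially larger than
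its reducible part.
\end{abstract}

A fluctuating field is intermittent when its correlators are produced by
rare events and far exceed the values given by Wick's theorem. Such
behaviour is familiar from turbulence. It can also occur in thermal
equilibrium if the fields are taken at different times, as Lebedev
\cite{Le} found for vortices in two dimensions.

Kolokolov \cite{Ko} proposed a simple example, the stationary state of
the Burgers equation at inverse temperature $\beta$:
\begin{equation}
\label{bur}
u_t+uu_x-\nu u_{xx}=\xi,\qquad
\langle\xi(t,x)\xi(0,0)\rangle=-\nu\beta^{-1}\delta''(x)\delta(t).
\end{equation}
At each instant $u$ is a Gaussian white noise of intensity
$(2\beta)^{-1}$. He considered the correlators
\begin{equation}
\label{Fn}
F_{n+2}=\Big\langle u(T,x)\prod_{j=1}^n u(0,y_j)\;u(0,0)\Big\rangle,
\qquad 0<y_1<\dots<y_n<x,
\end{equation}
for $\nu\to0$ and $\beta x^3/T^2\gg1$. Neglecting the noise between the
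times $0$ and $T$, he argued that all of them come from the triangular
initial profile $(x-y)/T$ and behave as $\exp(-\beta x^3/3T^2)$. The
dependence on the intermediate points was not found.

Later work has concentrated on $F_2$. Exact formulas for it are known in
the scaling limit \cite{PS} and at finite viscosity \cite{IS,BCFV}.
Pr\"ahofer and Spohn \cite{PS} fitted the coefficient of
$\beta x^3/T^2$ in its exponent numerically and obtained $0.295(5)$.
For related lattice models, tail bounds of the same cubic order are
proved in \cite{EJS,LS}. We know of no asymptotics of the higher
correlators (\ref{Fn}) beyond the estimate of \cite{Ko}.

In the present paper we determine them. Put
\begin{equation}
\label{par}
\Lambda=\frac{2\beta x^3}{T^2},\quad \gamma=\frac{4\beta\nu x}{T},\quad
c=\min\Big(\frac23,\frac1\gamma\Big),\quad
u_0^*(y)=\frac{\min(x-y,\,cx)}{T}.
\end{equation}
Fix $n$, the ratios $y_j/x$ and any $\gamma_0>0$. We prove that, as
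$\Lambda\to\infty$,
\begin{equation}
\label{main}
F_{n+2}=(1+o(1))\,F_2(T,x)\prod_{j=1}^n u_0^*(y_j),
\end{equation}
and that $\ln(T^2F_2/x^2)=-(1+o(1))S(T,x)$, where
\begin{equation}
\label{act}
S(T,x)=\frac{\Lambda c}{2}\Big(1-\frac c2\Big)^2=
\begin{cases}
\dfrac{8\beta x^3}{27T^2},&\gamma\le3/2,\\[3mm]
\dfrac{1}{4\nu T}\Big(x-\dfrac{T}{8\beta\nu}\Big)^2,&\gamma\ge3/2.
\end{cases}
\end{equation}
Both statements are uniform in $0<\gamma\le\gamma_0$. Thus they include
the regime of \cite{Ko}, where $\nu\to0$ first, as well as the limit
$T\to\infty$ at fixed $\nu$, $\beta$ and $x/T$.

In the latter limit we also answer the question, left open in \cite{Ko},
of how the correlator
$\Phi_4=\langle u(T,x)u(T,x+a_1)u(0,a)u(0,0)\rangle$ depends on $a$.
Let $a_1$ and $a/x\in(0,1)$ be fixed, and let each final velocity be
averaged around its point with a fixed smooth nonnegative weight of
compact support. Then
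\begin{equation}
\label{phi}
\Phi_4=(1+o(1))\,u_0^*(a)\,\Phi_3,\qquad
\Phi_3=\langle u(T,x)u(T,x+a_1)u(0,0)\rangle\asymp\frac xT F_2 .
\end{equation}
The sign $\asymp$ means that the ratio stays between two positive
constants.

We measure length in units of $8\beta\nu^2$ and velocity in units of
$(4\beta\nu)^{-1}$. Then $\nu=\beta=1/2$, $\gamma=x/T$ and
$\Lambda=\gamma^3T$. The reflected field $w(t,z)=u(t,x-z)$ equals $h_z$,
where $h_t=\frac12h_{zz}+\frac12h_z^2+\eta$ and $\eta$ is a unit
space-time white noise. As usual, we take the Cole--Hopf solution
\[
e^{h(T,z)}=\int Z(z,X)\,e^{h(0,X)}dX .
\]
Here $Z$ is the propagator of $Z_t=\frac12Z_{zz}+\eta Z$ over the time
$T$, and $h(0,\cdot)$ is an independent two-sided Brownian motion with
$h(0,0)=0$. The normalized integrand, written in the variable $s=X/x$,
is a random probability measure $\rho_z$. We write $\rho=\rho_0$ and
$\rho(f)=\int f\,d\rho$. Define
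\[
B(s)=\frac\gamma\Lambda h(0,xs),\qquad
A(s)=\frac\gamma\Lambda\Big(\ln Z(0,xs)+\frac T{24}\Big)+\frac{s^2}2 .
\]
Then $B$ is a Brownian motion with variance $|s|/\Lambda$, and
\begin{equation}
\label{rho}
\rho(ds)\propto e^{\Lambda W(s)/\gamma}ds,\qquad W=A+B-s^2/2 .
\end{equation}

We use four known facts. Below, $C$ denotes positive constants
independent of $\Lambda$.

(a) The field $w$ is stationary and is a scaling limit of the weakly
asymmetric exclusion process at density $1/2$ \cite{BG}. Reversing time
in that process amounts to reflecting space. Hence the law of $w$ is
invariant under $(t,z)\to(T-t,x-z)$.

(b) The process $X\mapsto Z(z,X)e^{(X-z)^2/2T}$ is positive, continuous
and stationary, and its law does not depend on $z$ (Galilean
invariance). Also $Z(z,X)Z(z',X')\ge Z(z,X')Z(z',X)$ for $z>z'$, $X>X'$.
See \cite{AJRS}.

(c) Given an auxiliary random curve $L_2$ and the values of
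$L=\ln Z(0,\cdot)$ outside an interval, $L$ inside the interval is a
Brownian bridge reweighted by $\exp(-\int e^{L_2-L}dX)$
\cite[Theorem 2.15]{CH}.

(d) For $r\ge C$, uniformly in $T\ge1$ and $\Lambda\ge1$,
\begin{align*}
{\rm Prob}\{\Lambda^{2/3}A(0)>r\}&\le
 \exp\big(-\tfrac{4\sqrt2}3r^{3/2}+Cr^{3/4}\big),\\
{\rm Prob}\{\Lambda^{2/3}A(0)<-r\}&\le\exp(-r^{5/2}/C),\\
{\rm Prob}\{\Lambda\max_{[0,1/\Lambda]}|A-A(0)|>r\}&\le\exp(-r^{3/2}/C).
\end{align*}
These bounds are, in our normalization, those of \cite[Theorem 2]{GH},
\cite[Theorem 1.1]{CG} and \cite[Theorem 1.3]{CGH}, the last with
interval length $\Lambda^{-2/3}$. They show that
$\langle|A(0)|\rangle\to0$. Integrating them and using H\"older's
inequality, we get for bounded $k>0$
\begin{equation}
\label{mom}
\Big\langle\exp\big(k\Lambda\max_{[0,1/\Lambda]}A\big)\Big\rangle
\le e^{\Lambda k^3/24+o(\Lambda)},\qquad
\big\langle e^{-k\Lambda A(0)}\big\rangle\le e^{o(\Lambda)} .
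\end{equation}

We begin with an exact expression for the correlators. Let $D_\phi$ be
the derivative at $\lambda=0$ under the shift
$B\to B+\lambda\phi/\Lambda$. These derivatives commute, and
\begin{equation}
\label{der}
D_\phi\rho(f)=\gamma^{-1}[\rho(f\phi)-\rho(f)\rho(\phi)]=D_f\rho(\phi).
\end{equation}
Call $\phi$ regular if it is Lipschitz and $\phi'$ has compact support,
and put $N_\phi=\int\phi'dB$. For regular $\phi,\chi$, Gaussian
integration by parts reads
\begin{equation}
\label{ibp}
\langle H\,D_\phi G\rangle=\langle G\,(N_\phi-D_\phi)H\rangle,\qquad
D_\phi N_\chi=\Lambda^{-1}\int\phi'\chi'ds .
\end{equation}
By (b), the average of $h(T,z)$ over $\eta$ depends on $z$ only through
the factor $e^{-(X-z)^2/2T}$ in $Z$. Differentiating it, we see that
$w(T,0)$ and $\gamma\rho(s)$ have the same average over $\eta$. The
initial velocities are taken at distinct points, so they can be replaced
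by variational derivatives, as was done for $F_2$ in \cite{Ko}. Varying
$w(0,X)$ adds a step to $h(0,\cdot)$. Therefore
\begin{equation}
\label{rep}
F_{n+2}=\gamma^{n+2}\big\langle D_{\theta_0}D_{\theta_1}\cdots
D_{\theta_n}\rho(s)\big\rangle,\qquad \theta_j(s)={\bf1}_{s>s_j},
\end{equation}
where $s_0=1$ and $s_j=1-y_j/x$. At given $x$ and $T$ the quantity being
averaged is bounded by a multiple of $\rho(|s|)$, which has all moments
by (\ref{up}) below. Since $\rho$ has no atoms, $F_{n+2}$ is a
continuous function of the points, although $u$ is only a distribution.

The rare fluctuation behind (\ref{rep}) is the one that carries the
weight of $\rho$ beyond $s=1$. Put
\[
R=\rho(\theta_0),\qquad P=\langle R\rangle,\qquad
U_\sigma(s)=\min(s,c){\bf1}_{0<s<\sigma},\qquad U=U_1 .
\]
We shall show that $P=e^{-S+o(\Lambda)}$ and that the optimal initial
fluctuation is $B'=U$. In the original variables this is the trapezoid
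$u_0^*$. The estimates are uniform in $\gamma\le\gamma_0$, since $c$
then stays away from zero.

For the upper bound take an interval $I=[\sigma,\sigma+1/\Lambda]$ with
$\sigma\ge1$. By Jensen's inequality, the normalizing integral in
(\ref{rho}) is at least
$c\exp\big(\frac{\Lambda}{c\gamma}\int_0^cW\big)$. Since $c\gamma\le1$
and $c\Lambda\ge1$,
\[
\rho(I)\le\rho(I)^{c\gamma}\le
\exp\Big\{\Lambda\Big[c\max_IW-\int_0^cW\Big]\Big\}.
\]
The square bracket does not exceed
\[
\Big(\frac{c^3}6-\frac{c\sigma^2}2\Big)
+\Big(c\max_IA-\int_0^cA\Big)
+\int U_\sigma dB+c\max_I\big(B-B(\sigma)\big).
\]
The second term is independent of $B$. The average of the corresponding
exponential is at most $e^{\Lambda c^3/24+o(\Lambda)}$. To see this,
apply H\"older's inequality with an exponent close to $1$ on the
maximum, then Jensen's inequality to the integral, and use (\ref{mom}).
By the Cameron--Martin formula, the third term gives the factor
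$\exp[\Lambda(c^2\sigma/2-c^3/3)]$ and shifts $B'$ by $U_\sigma$. The
last term is not affected by this shift, and its exponential has bounded
moments. Hence, for any functional $H\ge0$ of $B$ and uniformly in
$\sigma\ge1$,
\begin{equation}
\label{up}
\langle H\rho(I)\rangle\le
\exp\Big[-\frac{\Lambda c}2\Big(\sigma-\frac c2\Big)^2+o(\Lambda)\Big]
\Big\langle H\Big(B+\int_0^{\,\cdot}U_\sigma\Big)^2\Big\rangle^{1/2}.
\end{equation}
Taking $H=1$ and summing over intervals gives $P\le e^{-S+o(\Lambda)}$.

For the lower bound fix a small $\delta>0$. We shift $B'$ by $V$ and $A$
by $\psi$, where
\[
V=U+2\cdot{\bf1}_{1<s<1+\delta},\qquad
\psi(s)=\tfrac12\big[\max(c/2-|s-1|,0)\big]^2 .
\]
Since $\psi\ge0$, the second shift can only increase the weight in (c).
The Cameron--Martin formula for $B$ and for the bridge therefore gives
\begin{equation}
\label{low}
P\ge\Big\langle\tilde R\,\exp\Big\{-\Lambda\Big[\int VdB-\int A\,d\psi'
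+\int\Big(\frac{V^2}2+\frac{\psi'^2}2+\psi\Big)ds\Big]\Big\}\Big\rangle .
\end{equation}
Here $\tilde R$ is $R$ computed with $W=A+B+W_0$, where
$W_0=\int_0^sV+\psi-s^2/2$. The term $\int\psi=-\int s\psi'$ comes from
the parabola in $L$.

Put $\kappa=1-3c/2\ge0$. For $s<0$ we have $W_0=-s^2/2$. On the four
intervals $(0,c)$, $(c,1-c/2)$, $(1-c/2,1)$, $(1,1+\delta)$ the slope of
$W_0$ is $0$, $c-s$, $-\kappa$, $1-c/2$, respectively. Thus $W_0\le0$ on
$[0,1]$, $W_0(1)=-\kappa(\kappa+c)/2$, and $W_0\ge W_0(1)+\delta/3$ on
$[1+\delta/2,1+\delta]$.

With probability tending to one, the two random integrals in (\ref{low})
and the mean of $A+B$ over $[1+\delta/2,1+\delta]$ are smaller than
$\delta/8$ in modulus, and
\[
A(s)+B(s)\le\delta/8+\tfrac14\min(s,0)^2\qquad\text{for all }s\le1 .
\]
For the last property, apply the first bound (\ref{mom}) with a small
$k$ to each interval of length $1/\Lambda$, and treat $B$ by the usual
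Gaussian bound. On this event, Jensen's inequality shows that the ratio
of the weights of $s>1$ and $s<1$ is at least
$(\delta/4)\exp[\Lambda(W_0(1)+\delta/12)/\gamma]$. So for large
$\Lambda$
\[
\tilde R\ge\tfrac12e^{\Lambda W_0(1)/\gamma}=\tfrac12e^{\Lambda cW_0(1)},
\]
the equality holding because either $\kappa=0$ or $c=1/\gamma$. Letting
$\delta\to0$ after $\Lambda\to\infty$, we obtain
\begin{equation}
\label{cost}
-\frac{\ln P}\Lambda\le
\Big(\frac{c^2}2-\frac{c^3}3\Big)+\frac{c^3}{12}
+\frac{c\kappa(\kappa+c)}2+o(1)=\frac c2\Big(1-\frac c2\Big)^2+o(1).
\end{equation}
The two bounds agree, and $P=e^{-S+o(\Lambda)}$.

Formula (\ref{cost}) shows why the noise cannot be dropped. For
$\gamma\le3/2$ the initial profile costs $10\Lambda/81$ and the
fluctuation $\psi$ produced by the noise costs $2\Lambda/81$. Neither
cost depends on $\nu$. Their sum $4\Lambda/27$ is smaller than the cost
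$\Lambda/6$ of the triangular profile.

Now let $H$ be a continuous function of finitely many $N_\phi$, growing
at most exponentially, and let $H^*$ be its value at $B'=U$. For every
$\delta>0$,
\begin{equation}
\label{lln}
\langle R\,|H-H^*|\rangle=o(P),\qquad
\big\langle|H|\,\rho(|s|{\bf1}_{|s|>1+\delta})\big\rangle=o(P).
\end{equation}
The second relation follows by summing (\ref{up}) and its mirror image,
since the last factor in (\ref{up}) is bounded and the exponent exceeds
$S$ by a multiple of $\Lambda$. For the first, apply (\ref{up}) to
$|H-H^*|{\bf1}_{|H-H^*|>\varepsilon}$. If $\sigma\le1+\delta$ and
$\delta$ is small enough, the last factor is exponentially small in
$\Lambda$, because the $N_\phi$ are Gaussian with variance
$O(1/\Lambda)$. Larger $\sigma$ are covered by the second relation, and
$\varepsilon$ is arbitrary.

We turn to the correlators. Relation (\ref{lln}) controls velocities
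averaged over distances of order $x$, whereas (\ref{rep}) contains sharp
steps. Fix a small $\varepsilon$ and write $\theta_j=\phi_j+r_j$, where
$\phi_j$ rises linearly from $0$ to $1$ on
$[s_j-\varepsilon,s_j+\varepsilon]$. The remainders $r_j$ have disjoint
supports. Each $r_j$ has a jump, but its modulus $\chi_j=|r_j|$ is a tent
of height $1/2$ and is regular. Let $E$ be a set of $k$ indices, and let
$f$ vanish on the supports of $r_j$, $j\in E$. Shifts along these $r_j$
change only the normalization in $\rho(f)$, and they do so additively.
Hence
\[
\prod_{j\in E}(-D_{r_j})\,\rho(f)
=k!\,\gamma^{-k}\rho(f)\prod_{j\in E}\rho(r_j).
\]
The same identity holds with $\chi_j$ and $|f|$, and its right side then
dominates the one above in modulus. Using $|H|\le1+H^2$ and (\ref{ibp}),
we get for any polynomial $H$ in the variables $N_\phi$
\begin{equation}
\label{key}
\Big|\Big\langle H\prod_{j\in E}D_{r_j}\rho(f)\Big\rangle\Big|\le
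\Big\langle\rho(|f|)\prod_{j\in E}(D_{\chi_j}-N_{\chi_j})\,(1+H^2)
\Big\rangle .
\end{equation}
The negative powers of $\gamma$ have disappeared. This is what makes the
result uniform as $\nu\to0$.

In (\ref{rep}) write $s=\bar s+\tau$, where $\bar s=\max(-2,\min(s,2))$,
and split each step as above. In the terms containing $\rho(\tau)$,
remove the $D_{\phi_j}$ by (\ref{ibp}) and apply (\ref{key}) with
$f=\tau$. By the second relation (\ref{lln}), these terms are $o(P)$.
Since $D_{\theta_0}\rho(\bar s)=D_{\bar s}R$, we are left with
\[
\gamma^{-n-2}F_{n+2}=
\Big\langle D_{\bar s}\prod_{j=1}^n(D_{\phi_j}+D_{r_j})R\Big\rangle+o(P).
\]
Consider the term containing $D_{r_j}$ exactly for $j\in E$. By
(\ref{ibp}), the regular derivatives turn into the factor
$H=N_{\bar s}\prod_{j\notin E}N_{\phi_j}$, up to a polynomial with
coefficients $O(1/\Lambda)$. If $E$ is empty, (\ref{lln}) shows that the
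term equals
\[
P\Big[\int U\,ds\;\prod_{j=1}^n\int\phi_j'U\,ds+o(1)\Big],
\qquad\text{with}\quad
\Big|\int\phi_j'U\,ds-U(s_j)\Big|\le\varepsilon .
\]
If $E$ is not empty, use (\ref{key}) with $f=\theta_0$ and then
(\ref{lln}). Here $|H^*|\le1+o(1)$ and
$0\le-N_{\chi_j}^*=\int_0^c\chi_j\le\varepsilon/2$, so the term is at
most $(\varepsilon+o(1))P$ in modulus. Letting $\varepsilon\to0$ after
$\Lambda\to\infty$, we find for all $n\ge0$
\begin{equation}
\label{fin}
F_{n+2}=(1+o(1))\,\gamma^2\Big(c-\frac{c^2}2\Big)P\,
\prod_{j=1}^n\gamma U(s_j).
\end{equation}
As $\gamma U(s_j)=u_0^*(y_j)$, this proves (\ref{main}) and (\ref{act}).
By (a), formula (\ref{main}) also holds when all the intermediate
velocities are taken at the time $T$, with $u_0^*(y)$ replaced by
$\min(y,cx)/T$.

It remains to prove (\ref{phi}). From now on $\gamma$ is fixed and
constants may depend on it. Put $R_z=\rho_z(\theta_0)$. We have
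$\gamma D_\phi h(T,z)=\rho_z(\phi)$, so
$F_2=\partial_z\langle R_z\rangle|_{z=0}=-\partial_xP$ by translation
invariance. Together with (\ref{fin}), this shows that a bounded shift
of $x$ changes $P$ and $F_2$ by bounded factors. Such a shift changes
$\gamma$ and $a/x$ by $O(1/\Lambda)$, which affects none of our
estimates. We may therefore assume that the two final velocities are
$w_i=\int f_i(z)w(T,z)dz$, with smooth $f_1,f_2$ supported inside
$(-K,0)$. With $s_1=1-a/x$,
\[
\Phi_3=\gamma\langle D_{\theta_0}(w_1w_2)\rangle,\qquad
\Phi_4=\gamma^2\langle D_{\theta_1}D_{\theta_0}(w_1w_2)\rangle .
\]
For $-K\le z\le0$ we have
\begin{equation}
\label{tp}
R_z-R_{-K}=\iint_{s'<1<s}
\big[\rho_z(ds)\rho_{-K}(ds')-\rho_z(ds')\rho_{-K}(ds)\big].
\end{equation}
The integrand is nonnegative by (b). For the same reason $R_z$ increases
with $z$. Put $\Delta=R_0-R_{-K}\le R$. Then
$|D_{\theta_0}w_i|\le C\Delta$.

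We need to know that the final velocities have bounded moments under the
weight $\Delta$. Let $g$ be smooth on $[-K,0]$ and zero outside. Put
$w_g=\int g(z)w(T,z)dz$ and $\Gamma'(X)=g(x-X)$. Then
\[
\Big\langle e^{w_g}\int g\,dR_z\Big\rangle
=\langle e^{w_g}w(0,x)\rangle
=e^{\frac12\int g^2}
\Big\langle\frac{\rho(\Gamma'e^\Gamma)}{\rho(e^\Gamma)}\Big\rangle ,
\]
where $\Gamma$ and $\Gamma'$ are evaluated at $X=xs$. The first equality
is integration by parts. For the second, apply the symmetry (a). The
exponential then shifts $h(0,\cdot)$ by $\Gamma$, and by translation
invariance the $z$-derivative of the mean height can be transferred to
$\Gamma$. Since $\Gamma$ is bounded and $\Gamma'=0$ for $X<x$, the right
side is $O(P)$. If $g\ge1$ on $[-K,0]$, using both $g$ and $-g$ gives
$\langle\Delta e^{|w_g|}\rangle=O(P)$. Any $g$ is a difference of two
such functions, so for all $g$ and $k$
\begin{equation}
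\label{loc}
\langle\Delta\,|w_g|^k\rangle=O(P).
\end{equation}

Split $\theta_1=\phi_1+r_1$ again. By (\ref{ibp}), (\ref{lln}),
(\ref{loc}) and the Cauchy--Schwarz inequality, the contribution of
$\phi_1$ to $\Phi_4$ is $\gamma\Phi_3\int\phi_1'U\,ds+o(P)$. To estimate
the rest, put $\Pi=\int_{-K}^0\rho_z(\chi_1)dz\le K$. Then
$|D_{r_1}w_i|\le C\Pi$. Formula (\ref{der}) gives
$|D_{r_1}R_z|\le CR\rho_z(\chi_1)$. Also
$|D_{r_1}(R_z-R_{-K})|\le C\Delta$, because $D_{r_1}$ multiplies the
integrand of (\ref{tp}) by a bounded function. Consequently
\begin{equation}
\label{rem}
|D_{r_1}D_{\theta_0}(w_1w_2)|\le C(1+|w_1|+|w_2|)\min(\Delta,R\Pi).
\end{equation}
Let $Y=w_g$ with $g=z+K$ on $[-K,0]$, so that
$\gamma D_{\chi_1}Y=K\rho(\chi_1)-\Pi$. Then
\[
\gamma D_{\chi_1}(R\arctan Y)=-R\rho(\chi_1)\arctan Y
+R\,\frac{K\rho(\chi_1)-\Pi}{1+Y^2}.
\]
Average this identity, using (\ref{ibp}), (\ref{lln}) and
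$\langle R\rho(\chi_1)\rangle=-\gamma\langle RN_{\chi_1}\rangle$. This
gives
\[
\Big\langle\frac{R\Pi}{1+Y^2}\Big\rangle\le
C\langle R|N_{\chi_1}|\rangle\le(C\varepsilon+o(1))P .
\]
Bound the minimum in (\ref{rem}) by
$[\Delta(1+Y^2)]^{1/2}[R\Pi/(1+Y^2)]^{1/2}$. The Cauchy--Schwarz
inequality and (\ref{loc}) show that $r_1$ contributes at most
$(C\sqrt\varepsilon+o(1))P$. Thus $\Phi_4=u_0^*(a)\Phi_3+o(P)$.

Finally we check that $\Phi_3\asymp P$. By (a), $\Phi_3$ is an average,
with a nonnegative weight, of correlators $F_3$ with bounded $y_1$ and
with $x$ shifted by a bounded amount. For such a correlator put
$q=\rho(s<1-y_1/x)\le1$. Formulas (\ref{der})--(\ref{rep}) and
(\ref{lln}) give, uniformly in $y_1$,
\[
F_3=\gamma^2\langle(D_{\bar s}+D_\tau)(Rq)\rangle
=\gamma^2(c-c^2/2)\langle Rq\rangle+o(P).
\]
Let $\phi$ rise linearly from $0$ to $1$ on $[3/4,4/5]$. For large $x$
we have $Rq\ge R\rho(1-\phi)=\gamma D_\phi R$, whence
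$(\gamma c+o(1))P\le\langle Rq\rangle\le P$. This completes the proof of
(\ref{phi}).

The reducible part $\Phi_{4,Gauss}$ of $\Phi_4$ is of the order of
$F_2(T,x)F_2(T,x-a)$. Hence
\begin{equation}
\ln\frac{\Phi_4}{\Phi_{4,Gauss}}=(1+o(1))\,S(T,x-a),
\end{equation}
and the intermittency predicted in \cite{Ko} takes place at every
positive viscosity. Unlike (\ref{main}), relation (\ref{phi}) has not
been proved uniformly as $\gamma\to0$. We have also not computed the
pre-exponential factor of $F_2$, which cancels from the ratios in
(\ref{main}) and (\ref{phi}).

Our calculation is a rigorous form of the optimal fluctuation method,
and the idea that one fluctuation governs correlators of all orders is
that of \cite{Le,Ko}. The relation of $F_2$ to the polymer endpoint
measure $\rho$ is known, from linear response \cite{MT} and from
Gaussian integration by parts \cite{GK}. The shift $\psi$ is the shape
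found in \cite{GH} for $\ln Z$ conditioned on a large value at one
point. The new steps are the joint optimization over this shape and the
initial velocity, and the estimates (\ref{key}) and (\ref{rem}), which
lead from the optimal profile to the correlators at individual points.

\end{document}
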